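# A short proof of the entropy conjecture for aspherical manifolds with virtually nilpotent fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzantowicz and Przytycki proved that the topological entropy of a continuous self-map of a compact aspherical manifold with virtually nilpotent fundamental group is at least $\sum\log^+|\lambda_i|$, where the $\lambda_i$ are the eigenvalues of its linearization. Shub's entropy conjecture for these maps follows. We give a short proof that replaces their shadowing construction by an invariant volume and one application of Brouwer's fixed point theorem.

## 1. Introduction

Shub's entropy conjecture [Sh] is the inequality $h(f)\ge\log\operatorname{sp}(f^*)$. Here $h$ is topological entropy, $f^*$ is the induced map on real cohomology, and $\operatorname{sp}$ is the spectral radius. It holds for $C^\infty$ maps of closed manifolds [Y], but not for continuous maps in general.

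**Previous results.** Misiurewicz and Przytycki [MiP] proved the inequality for all continuous maps of tori. Marzantowicz and Przytycki proved it for nilmanifolds [MP1], and then for all compact aspherical manifolds with torsion-free virtually nilpotent fundamental group [MP2, Theorem A]. They also obtained the sharper bound by the linearization, with equality for affine maps [MP2, Theorem B].

The first proof in [MP2] reduces to [MP1] by a finite cover. The second repeats the argument of [MP1], which runs as follows.

1. Regard lifted orbits as pseudo-orbits of an endomorphism of a nilpotent Lie group.
2. Project them to the unstable subgroup.
3. Shadow the projections by true orbits, with subexponential errors.
4. Show, using a degree argument, that enough orbits arise in this way.
5. Count orbits that are separated at the growing scales $(1+\varepsilon)^j$.

I know of no other proof of the full theorem. There are other routes under spectral hypotheses. Franks' semiconjugacy [F] handles hyperbolic automorphisms. When $1$ is not an eigenvalue of the linearization, one can combine Ivanov's inequality [I] with formulas for Nielsen numbers; see Fel'shtyn and Lee [FL]. Nielsen numbers of iterates cannot give the general bound, since the product of any map with an irrational rotation has no periodic points.

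**What is new.** The contribution is the proof of the lower bound in Section 3. We measure subsets of the nilpotent group by the invariant volume of their image modulo the centre-stable subgroup. Proposition 2 gives a lower bound on this volume for the image of a fixed compact set under any equivariant map. It uses only equivariance, so no errors have to be followed along orbits, and steps 3 and 5 disappear. There are no estimates on the distortion of distances, and eigenvalues that are zero or of modulus one need no separate treatment.

The proof of the lower bound does not use the structure theory of infra-nilmanifolds or their maps, or topological rigidity. It needs no fundamental class, so it applies unchanged to manifolds with boundary and to finite complexes.

**Borrowed ideas.** The splitting into unstable and centre-stable subgroups appears in [MP1, MP2]. Lifting itineraries to a covering space (Lemma 3) goes back to Manning [Ma] and Bowen [B2]. Comparing entropy with volume in the universal cover is in the spirit of [MiP]. Section 4 consists of standard arguments, included for completeness; its upper bound follows Bowen [B1].

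## 2. Statement

### Standard facts

We use Brouwer's theorem, the equivalence of the definitions of entropy by open covers and by separated sets [W, Chapter 7], and the following facts. None of the four concerns dynamics.

**(F1)** [CG, §1.2] Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak g$. Then $\exp:\mathfrak g\to G$ is a diffeomorphism. It takes subalgebras to closed subgroups and Lebesgue measure to Haar measure. For every closed connected subgroup $S$, the space $G/S$ carries a nonzero $G$-invariant Radon measure.

**(F2)** (Malcev; see [R, Chapter II].) A finitely generated torsion-free nilpotent group $\Gamma$ is a cocompact lattice in a unique such group $G$, and each endomorphism of $\Gamma$ extends uniquely to $G$. Put $G_0=G$, $G_{i+1}=[G,G_i]$ and $\Gamma_i=\Gamma\cap G_i$. Then $\Gamma_i/\Gamma_{i+1}$ is a lattice in the vector group $G_i/G_{i+1}\cong\mathfrak g_i/\mathfrak g_{i+1}$.

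**(F3)** [H, §1.B and Appendix] A compact manifold has finitely generated fundamental group and the homotopy type of a CW complex. Every homomorphism between the fundamental groups of aspherical spaces of CW homotopy type is induced by a map, which is unique up to homotopy.

**(F4)** (Nomizu [N].) For $\Gamma$ and $G$ as in (F2), the complex $\wedge^*\mathfrak g^*$ of left-invariant forms computes $H^*(\Gamma\backslash G;\mathbb R)$. This is used only in part (b) of the theorem.

### The linearization

Let $M$ be a compact connected aspherical topological manifold, possibly with boundary, or a finite connected aspherical CW complex. Assume that its fundamental group $\pi$ is torsion-free and virtually nilpotent. Let $q:X\to M$ be the universal cover, with $\pi$ acting on the left.

Let $f:M\to M$ be continuous and let $T:X\to X$ be any lift. There is an endomorphism $\varphi$ of $\pi$ with
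$$T(\gamma x)=\varphi(\gamma)T(x)\qquad(\gamma\in\pi,\ x\in X).$$

Let $\Gamma$ be the intersection of all subgroups of $\pi$ of index at most $k$, with $k$ large enough that one of them is nilpotent. There are finitely many such subgroups, so $\Gamma$ is nilpotent of finite index. Taking preimages under $\varphi$ does not increase the index, so $\varphi(\Gamma)\subset\Gamma$.

By (F2), $\varphi|_\Gamma$ extends to an endomorphism $B$ of $G$. Increasing $k$ changes neither $G$ nor $B$. Let $D:\mathfrak g\to\mathfrak g$ be the derivative of $B$, let $\lambda_1,\dots,\lambda_d$ be its eigenvalues with multiplicity, and put
$$J=\prod_{i=1}^d\max(1,|\lambda_i|)=\operatorname{sp}(\wedge^*D).$$
Let $A$ be the direct sum of the integer matrices by which $\varphi$ acts on the groups $\Gamma_i/\Gamma_{i+1}$. These $D$ and $A$ are the linearizations $D_f$ and $A_{[f]}$ of [MP2].

An *infra-nilmanifold* is a compact quotient $\pi\backslash G$, where $\pi\subset G\rtimes C$ is discrete and torsion-free, $C\subset\operatorname{Aut}(G)$ is a compact group, and $\pi\cap G$ has finite index in $\pi$. A self-map is *affine* if it has a lift of the form $x\mapsto B_0(x)b$, with $B_0$ an endomorphism of $G$ and $b\in G$.

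**Theorem** (Marzantowicz–Przytycki, for manifolds). *For every continuous $f:M\to M$:*

**(a)** $h(f)\ge\log J$.

**(b)** $J=\operatorname{sp}(\wedge^*A)\ge\operatorname{sp}(f^*)$. *In particular, $f$ satisfies the entropy conjecture.*

**(c)** *If $M$ is an infra-nilmanifold and $f$ is affine, then $h(f)=\log J$, and $f$ minimizes entropy in its homotopy class.*

This contains Theorems A and B of [MP2].

## 3. Proof of (a)

We may assume $J>1$.

### An invariant volume

Write $\mathfrak g=\mathfrak u\oplus\mathfrak s$, where $\mathfrak u$ and $\mathfrak s$ are the $D$-invariant subspaces belonging to the eigenvalues of modulus $>1$ and $\le1$, respectively. Since $D$ preserves brackets, its complex generalized eigenspaces satisfy $[\mathfrak g^\lambda,\mathfrak g^\nu]\subset\mathfrak g^{\lambda\nu}$. Hence $\mathfrak u$ and $\mathfrak s$ are subalgebras. Put $U=\exp\mathfrak u$ and $S=\exp\mathfrak s$.

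**Lemma 1.** *The map $U\to G/S$, $u\mapsto uS$, is a diffeomorphism.*

*Proof.* It is injective because $U\cap S=\{e\}$. Each $\mathfrak g_i$ is $D$-invariant, so every $Y\in\mathfrak g_i$ splits as $Y_u+Y_s$ with $Y_u\in\mathfrak g_i\cap\mathfrak u$ and $Y_s\in\mathfrak g_i\cap\mathfrak s$. Since $G_i/G_{i+1}$ is abelian, $\exp Y\in\exp(Y_u)\,G_{i+1}\exp(Y_s)$. Therefore
$$G=UG_0S=UG_1S=\dots=US.$$
So the map is a smooth bijection. Being $U$-equivariant, it has constant rank, and is thus a diffeomorphism. ∎

Identify $G/S$ with $U$, and let $p:G\to U$, $p(us)=u$, be the projection. Then
$$p(ug)=u\,p(g)\qquad(u\in U,\ g\in G).\tag{1}$$
Let $\mu$ be the $G$-invariant measure on $G/S=U$. In particular, $\mu$ is a Haar measure of $U$. For compact $E\subset G$ put
$$v(E)=\mu(p(E)).$$
This set function is finite, monotone and finitely subadditive, and
$$v(gE)=v(E)\qquad\text{for all }g\in G.\tag{2}$$

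We use $\exp$ to regard $U$ as a Euclidean space. Sums and norms refer to the linear structure, and products to the group law. Then $\mu$ is a Lebesgue measure, and the automorphism $\beta=B|_U$ is the linear map $D|_{\mathfrak u}$. So $\beta$ multiplies $\mu$ by $J$, and $\beta^{-m}\to e$ uniformly on compact sets as $m\to\infty$.

### Equivariant maps have large images

**Proposition 2.** *There are a compact set $L\subset G$ and a constant $c>0$ with the following property. If $n\ge0$ and $F:G\to G$ is continuous with $F(\gamma g)=B^n(\gamma)F(g)$ for all $\gamma\in\Gamma$ and $g\in G$, then*
$$v(F(L))\ge cJ^n.$$

*Proof.* Let $Q=Q^{-1}$ be the closed unit ball of $U$, and write $Q^2=QQ$. Choose a compact set $K$ with $\Gamma K=G$, and put $L=KQ^2$. Fix $n$ and $F$. We estimate $v(F(\beta^mQ))$ from both sides, for large $m$.

*Lower estimate.* Write $F(g)=B^n(g)\eta(g)$. The continuous map $\eta$ satisfies $\eta(\gamma g)=\eta(g)$ for $\gamma\in\Gamma$, so its image is compact. For $u\in Q$, equation (1) gives
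$$\psi_m(u):=\beta^{-n-m}\big(pF(\beta^mu)\big)=u\cdot\beta^{-n-m}\big(p\,\eta(\beta^mu)\big).$$
The last factor tends to $e$ uniformly as $m\to\infty$. Choose $m$ so large that $|\psi_m(u)-u|\le\frac12$ on $Q$, and also $Q\subset\beta^mQ$.

For each $y\in\frac12Q$, the map $u\mapsto y+u-\psi_m(u)$ sends $Q$ into itself. By Brouwer's theorem it has a fixed point, so $y\in\psi_m(Q)$. Thus $pF(\beta^mQ)\supset\beta^{n+m}(\frac12Q)$, and
$$v(F(\beta^mQ))\ge J^{n+m}\mu(\tfrac12Q).\tag{3}$$

*Upper estimate.* Take a maximal family of disjoint sets $u_1Q,\dots,u_rQ$ with $u_i\in\beta^mQ$. They lie in $\beta^m(Q^2)$, so
$$r\le J^m\mu(Q^2)/\mu(Q).$$
By maximality the sets $u_iQ^2$ cover $\beta^mQ$. Each lies in $\gamma_iL$ for some $\gamma_i\in\Gamma$. Since $F(\gamma_iL)=B^n(\gamma_i)F(L)$, equation (2) gives
$$v(F(\beta^mQ))\le r\,v(F(L))\le J^m\frac{\mu(Q^2)}{\mu(Q)}\,v(F(L)).\tag{4}$$

The factor $J^m$ cancels between (3) and (4). This proves the proposition with $c=\mu(Q)\mu(\frac12Q)/\mu(Q^2)$, which depends on neither $n$ nor $F$. ∎

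### Lifting itineraries

Fix a metric on $M$. Choose $\delta>0$ so that every set of diameter $<2\delta$ lies in an evenly covered open set. Choose a finite cover $\mathcal V$ of $M$ by connected open sets $V$ with $\operatorname{diam}V<\delta$ and $\operatorname{diam}f(V)<\delta$. Let $N_n$ be the least number of sets
$$V_0\cap f^{-1}V_1\cap\dots\cap f^{-n}V_n\qquad(V_j\in\mathcal V)\tag{5}$$
needed to cover $M$. By the definition of entropy, $h(f)\ge\lim\frac1n\log N_n$.

Call the components of $q^{-1}(V)$, for $V\in\mathcal V$, the *sheets* over $V$. Sheets have compact closure. They fall into finitely many $\Gamma$-orbits, since $\pi$ is transitive on the sheets over each $V$.

**Lemma 3.** *For every compact $P\subset X$ there is a constant $a$ such that, for all $n$, the set $T^n(P)$ is covered by at most $aN_n$ sheets.*

*Proof.* A connected set $Z\subset X$ with $\operatorname{diam}q(Z)<\delta$ meets at most one sheet over each $V$. Indeed, if it meets sheets $W$ and $W'$ over $V$, then $Z\cup W\cup W'$ is connected and its projection has diameter $<2\delta$. So $q$ is injective on this union, and $W=W'$.

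Taking for $Z$ small connected neighbourhoods of points shows that $P$ meets only finitely many sheets, say $a$ of them. Taking $Z=T(W)$ shows that the image of a sheet $W$ meets at most one sheet over each $V$.

Now suppose that $x\in P$ and $q(x)$ lies in the set (5). The sheet over $V_0$ containing $x$ then determines, successively for $j=1,\dots,n$, the sheet over $V_j$ containing $T^jx$. There are at most $a$ choices of the first sheet, and $N_n$ sets (5) suffice. ∎

### Conclusion

Both $\Gamma\backslash G$ and $\Gamma\backslash X$ are aspherical with fundamental group $\Gamma$. By (F3) there are maps between them, in both directions, inducing the identity of $\Gamma$. These lift to continuous $\Gamma$-equivariant maps $\alpha:G\to X$ and $\omega:X\to G$.

There are finitely many $\Gamma$-orbits of sheets, so by (2) there is a constant $a'$ with $v(\omega(\overline W))\le a'$ for every sheet $W$. Apply Proposition 2 to $F=\omega\circ T^n\circ\alpha$, and Lemma 3 to $P=\alpha(L)$. For all $n$ we get
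$$cJ^n\ \le\ v\big(\omega(T^nP)\big)\ \le\ a\,a'N_n.$$
Hence $h(f)\ge\log J$. ∎

## 4. Proofs of (b) and (c)

### Proof of (b)

The map $D$ preserves the filtration $(\mathfrak g_i)$. By (F2), it acts on the successive quotients by the blocks of $A$. So $A$ and $D$ have the same characteristic polynomial, and $\operatorname{sp}(\wedge^*A)=J$.

The lift $T$ induces a map $f'$ of the finite cover $M'=\Gamma\backslash X$. By the transfer, the pullback $H^*(M;\mathbb R)\to H^*(M';\mathbb R)$ is injective. It intertwines $f^*$ and $f'^*$, so $\operatorname{sp}(f^*)\le\operatorname{sp}(f'^*)$.

By (F3), under the homotopy equivalence $M'\simeq\Gamma\backslash G$ the map $f'$ corresponds, up to homotopy, to $\Gamma g\mapsto\Gamma B(g)$. This map acts on left-invariant forms by the transpose of $\wedge^*D$. By (F4), its action on cohomology is a subquotient of that action. Hence $\operatorname{sp}(f'^*)\le J$. ∎

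### Proof of (c)

Here $X=G$, and we may take $\Gamma\subset\pi\cap G$. Write $T(x)=B_0(x)b$. The relation $T(\gamma x)=\varphi(\gamma)T(x)$ shows that $B_0=\varphi$ on $\Gamma$, so $B_0=B$. Put $\Lambda=\operatorname{Ad}(b^{-1})D$. Then
$$T^j(x\exp Y)=T^j(x)\exp(\Lambda^jY).\tag{6}$$
Since $\operatorname{Ad}(b^{-1})$ acts trivially on each $\mathfrak g_i/\mathfrak g_{i+1}$, the maps $\Lambda$ and $D$ have the same characteristic polynomial.

A $C$-invariant inner product on $\mathfrak g$ defines a left-invariant Riemannian metric on $G$, which descends to $M$. Take any $\varepsilon>0$ so small that $q$ is injective on $\varepsilon$-balls, and put
$$\Omega_n=\{Y\in\mathfrak g:\ |\Lambda^jY|<\varepsilon/2\text{ for }0\le j\le n\}.$$
By (6), for $Y\in\Omega_n$ the orbits of $x$ and $x\exp Y$ stay less than $\varepsilon/2$ apart up to time $n$. So if $q(x_1),\dots,q(x_r)$ are $(n,\varepsilon)$-separated, the sets $q(x_i\exp\Omega_n)$ are disjoint. By (F1), each has volume $\operatorname{Leb}(\Omega_n)$. Thus
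$$r\le\operatorname{vol}(M)/\operatorname{Leb}(\Omega_n).$$

Fix $t>1$. Let $R$ be the real operator that multiplies the generalized $\lambda$-eigenspace of $\Lambda$ by $t\max(1,|\lambda|)$. It commutes with $\Lambda$ and has determinant $t^dJ$. Both $\Lambda R^{-1}$ and $R^{-1}$ have spectral radius $<1$, so the operators
$$\Lambda^jR^{-n}=(\Lambda R^{-1})^jR^{-(n-j)}\qquad(0\le j\le n)$$
are uniformly bounded. Hence $\Omega_n$ contains the image under $R^{-n}$ of a ball independent of $n$, and $r\le\mathrm{const}\cdot(t^dJ)^n$. It follows that $h(f)\le\log(t^dJ)$. Letting $t\to1$ and using (a), we obtain $h(f)=\log J$.

Finally, let $f_1$ be homotopic to $f$. Lifting the homotopy gives a lift of $f_1$ with the same endomorphism $\varphi$, and so with the same $J$. By (a), $h(f_1)\ge\log J=h(f)$. ∎
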